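\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A pinched Denjoy continuum]{A pinched Denjoy continuum whose square admits no minimal homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boro\'nski, Clark and Oprocha found a continuum that has a minimal homeomorphism although its square has none. We give a short, self-contained proof of their theorem. The earlier examples arise by blowing up an orbit to a sequence of continua. Ours is a quotient: a Denjoy continuum in which one orbit of pairs of points is identified. The same argument handles all higher powers, and the example is a minimal set of a torus homeomorphism homotopic to the identity.
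\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A homeomorphism of a compact metric space is \emph{minimal} if all its forward orbits are dense. A \emph{continuum} is a compact connected metric space. This paper is about the following question, whose version for continuous maps appears in \cite{BKS}.
\begin{itemize}
\item[(Q)] If a continuum $Y$ carries a minimal homeomorphism, does $Y\times Y$ carry one too?
\end{itemize}
The answer is known to be negative. Our aim is to show that a counterexample can be obtained from Denjoy's classical example by gluing countably many pairs of points.

\subsection{Earlier counterexamples}
The first counterexample is due to Boro\'nski, Clark and Oprocha \cite[Theorem 3.2]{BCO}. They start from the suspension of a minimal Cantor system and, by iterated inverse limits, replace each point of an orbit with a pseudo-arc. They also note that no higher power of their space has a minimal homeomorphism, and they modify the construction so that it takes place in the torus.

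A second family was provided by Dirb\'ak, Snoha and \v{S}pitalsk\'y \cite{DSS} (see also \cite{SS}). They use the Slovak spaces of Downarowicz, Snoha and Tywoniuk \cite{DST}, which are closures of graphs of functions with a $\sin(1/x)$ singularity at each point of an orbit. The squares of these spaces admit no minimal continuous map at all. For homeomorphisms, \cite{DSS} contains a separate and much easier argument, valid for all powers. Together with the construction in \cite{DST}, it is the simplest earlier proof that we know of.

\subsection{Pinching in place of blowing up}
Both proofs pass to an \emph{extension} of a suspension. One must then build the new space by a limiting process, show that the homeomorphism lifts to it and stays minimal, and analyse a composant made of pseudo-arcs or sine curves.

We pass to a \emph{factor} instead. The space is defined in one step, and it inherits connectedness and a minimal homeomorphism from the Denjoy continuum. Its paths run in ordinary graphs, so the glued points can be recognized in any power by their local homology. The realization in the torus needs no second construction.

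The overall plan is not new. Making a space rigid by marking a dense flow line at equal time intervals is the idea of \cite{DST}. Letting a homeomorphism of the square act on the resulting lattice, and then using a circle factor to rule out minimality, goes back to \cite{BCO}; a lattice is also used in \cite{SS,DSS}. Pinching is a familiar source of minimal sets as well, see \cite{BKS,BNW,Kwakkel}. Our contribution is the observation that pinching alone produces the required rigidity. No result of \cite{BCO,DSS,DST,SS} is used in the proofs.

\subsection{Structure of the paper}
In Section 2 we define the continuum $Y$ and describe its paths. In Section 3 we prove that $Y^N$ has no minimal homeomorphism for $N>1$. Apart from point-set topology, this uses only Denjoy's example and basic singular homology. We then deduce the statement about the torus from Moore's theorem.

\section{A pinched Denjoy continuum}

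Write $S^1=\R/\Z$. Apply Denjoy's construction (see e.g.\ \cite[Section 12.2]{KH}) to \emph{two} orbits of an irrational rotation. This gives an orientation preserving homeomorphism $h\colon S^1\to S^1$ without periodic points, and an invariant Cantor set $C$ on which $h$ is minimal. The components of $S^1\setminus C$, called \emph{gaps}, have pairwise disjoint closures and form two infinite orbits. Fix a gap $(a,b)$. For each $j\in\Z$ we call the points $h^j(a)$ and $h^j(b)$ \emph{twins}.

Let $M$ be the quotient of $S^1\times\R$ by the identifications $(x,t+1)\sim(h(x),t)$. It is a torus, and it carries the flow $\phi_s[x,t]=[x,t+s]$. The \emph{Denjoy continuum} is the compact invariant set
$$
X=\{[x,t] : x\in C,\ t\in\R\}.
$$
Since $h|_C$ is minimal, every forward flow line in $X$ is dense in $X$. In particular, $X$ is connected. The next fact is standard (cf.\ \cite{Fayad}), and we include its proof.

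\begin{lem}\label{lem:tau}
There is $\tau>1$ such that $\phi_\tau$ is minimal on $X$.
\end{lem}

\begin{proof}
Fix $z\in X$ and a nonempty open set $U\subset X$. The set of times $t>0$ with $\phi_t(z)\in U$ is open and unbounded, and the integer multiples of any open interval in $(0,\infty)$ cover a half-line. So the numbers $\tau$ such that $\phi_{n\tau}(z)\in U$ for some $n\geq1$ form an open dense subset of $(0,\infty)$. By Baire's theorem there is $\tau>1$ for which the $\phi_\tau$-orbit of $z$ is dense in $X$.

Let $K\subset X$ be a minimal set of $\phi_\tau$. The compact set $\bigcup_{0\le s\le\tau}\phi_s(K)$ is invariant under the flow, so it equals $X$. Hence $z\in\phi_s(K)$ for some $s$. Now $\phi_s(K)$ is a minimal set of $\phi_\tau$ containing a dense orbit, so it is all of $X$.
\end{proof}

Fix such a $\tau$ and consider the arcs
$$
A_n=\{[x,n\tau] : x\in[a,b]\},\qquad n\in\Z .
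$$
They are pairwise disjoint, because the map $(x,t)\mapsto[x,t]$ is injective on $[a,b]\times\R$. If $n\tau=j+s$ with $j\in\Z$ and $0\le s<1$, then $A_n$ is the image of $h^j([a,b])\times\{s\}$. Thus $\diam A_n\to0$ as $|n|\to\infty$, and the equivalence relation that collapses each $A_n$ to a point is closed. Let $q\colon M\to M'$ be its quotient map. Then $M'$ is compact and metrizable, and since $\phi_\tau(A_n)=A_{n+1}$, there is a homeomorphism $T$ of $M'$ with $T\circ q=q\circ\phi_\tau$. Our space is
$$
Y=q(X).
$$
In other words, $Y$ is $X$ with $[a,n\tau]$ glued to $[b,n\tau]$ for every $n\in\Z$.

We call the glued points $p_n=q(A_n)$ the \emph{nodes}. The two flow lines through $[a,0]$ and $[b,0]$ become a chain of simple closed curves
$$
S_n=\{q[x,t] : x\in\{a,b\},\ n\tau\le t\le(n+1)\tau\},
$$
in which $S_{n-1}\cap S_n=\{p_n\}$ and nonconsecutive curves are disjoint (Figure~\ref{fig:chain}). By a \emph{cross} we mean two open intervals glued at one point, its \emph{centre}.

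\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2]
\foreach \nn/\hh in {-2/0.35,-1/0.6,0/0.6,1/0.35}{
  \draw (\nn,0) .. controls (\nn+0.3,\hh) and (\nn+0.7,\hh) .. (\nn+1,0)
        .. controls (\nn+0.7,-\hh) and (\nn+0.3,-\hh) .. (\nn,0);
  \node at (\nn+0.5,0) {$S_{\nn}$};}
\foreach \nn in {-2,-1,0,1,2}{
  \node[circle,fill,inner sep=1.2pt] at (\nn,0) {};
  \node at (\nn,-0.45) {$p_{\nn}$};}
\node at (-2.25,0) {$\cdots$};
\node at (2.25,0) {$\cdots$};
\end{tikzpicture}
\caption{Two flow lines of $X$ after pinching.}
\label{fig:chain}
\end{figure}

\begin{thm}\label{thm:Y}
The space $Y$ is a continuum, $T|_Y$ is a minimal homeomorphism, and the following hold.
\begin{enumerate}[(i)]
\item There is a continuous surjection $\theta\colon Y\to S^1$ with $\theta(p_n)=n\tau \bmod 1$.
\item Every point of $Y$ has an open neighborhood in which its path component is either an open interval without nodes, or a cross whose centre is its only node.
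\item Every path in $Y$ that starts at a node lies in a finite union of the curves $S_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Connectedness and minimality pass from $(X,\phi_\tau)$ to its factor $(Y,T)$. The function $[x,t]\mapsto t \bmod 1$ is constant on each $A_n$, so it induces the map $\theta$ in (i).

To prove (ii), let $J\subset\R$ be an open interval of length $1$, and let $V\subset Y$ be the preimage under $\theta$ of the image of $J$ in $S^1$. Sets of this form are open and cover $Y$. The set $V$ is the quotient of $C\times J$ in which
$$
(h^j(a),t)\ \text{ is glued to }\ (h^j(b),t)\qquad\text{whenever } t+j\in\tau\Z .
$$
As $\tau>1$, at most one gluing occurs over each pair of twins.

Suppose that $c,c'\in C$ are distinct and are not twins. Each of the two open arcs with ends $c,c'$ contains a gap outside the orbit of $(a,b)$. Indeed, an arc that misses $C$ is itself such a gap. An arc that meets $C$ contains, by minimality, an endpoint of a gap from the other orbit, and hence it contains that gap. Cut the circle inside the two gaps just found. This splits $C$ into two open sets that separate $c$ from $c'$ and separate no twins. Their products with $J$ therefore split $V$ into two disjoint open sets.

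It follows that each path component of $V$ lies over a single point of $C$ or over a single pair of twins. The part of $V$ over a point without a twin is an open interval. The part over a pair of twins is a cross if a gluing occurs there, and two disjoint open intervals otherwise. This proves (ii).

By compactness, a path in $Y$ is a concatenation of finitely many paths, each lying in one of these intervals or crosses. An interval or cross that meets $\bigcup_n S_n$ is contained in the union of two consecutive curves $S_n$. Applying this to the pieces in turn gives (iii).
\end{proof}

\section{No power $Y^N$ with $N>1$ admits a minimal homeomorphism}

We regard $\Z^N$ as a graph, in which two points are \emph{neighbors} if they differ by one of the vectors $\pm e_1,\dots,\pm e_N$, where $e_1,\dots,e_N$ is the standard basis. The point of the proof below is that this graph can be read off from the topology of $Y^N$.

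\begin{thm}\label{thm:main}
There is a continuum $Y$ with a minimal homeomorphism such that, for every $N\ge2$, no homeomorphism of $Y^N$ is minimal.
\end{thm}

\begin{proof}
Take $Y$ from Theorem~\ref{thm:Y}, and let $G$ be a homeomorphism of $Y^N$. For $y\in Y^N$ let $\nu(y)$ be the number of coordinates of $y$ that are nodes.

\begin{claim}\label{cl:nu}
We have $\nu\circ G=\nu$.
\end{claim}

We use singular homology with rational coefficients. Let $z\in Y$, and let $P$ be the interval or cross given for $z$ by Theorem~\ref{thm:Y}(ii). By excision, and because singular homology splits over path components,
$$
H_*(Y,Y\setminus\{z\})\cong H_*(P,P\setminus\{z\}).
$$
The set $P$ is contractible, and $P\setminus\{z\}$ has four contractible components if $z$ is a node and two otherwise. So this homology is concentrated in degree $1$, where its dimension is $3$ if $z$ is a node and $1$ otherwise. The K\"unneth formula \cite[Section 5.3]{Spanier} states that
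$$
H_*\bigl(Z\times Z',\,(U\times Z')\cup(Z\times U')\bigr)\cong H_*(Z,U)\otimes H_*(Z',U')
$$
for any spaces $Z,Z'$ and open subsets $U\subset Z$, $U'\subset Z'$. Applied to the $N$ factors, it gives
$$
\dim H_N(Y^N,Y^N\setminus\{y\})=3^{\nu(y)} .
$$
The left-hand side is preserved by homeomorphisms, which proves the claim.

\smallskip
The points with $\nu=N$ are the points $v_m=(p_{m_1},\dots,p_{m_N})$, where $m\in\Z^N$. Hence there is a bijection $g$ of $\Z^N$ with $G(v_m)=v_{g(m)}$.

\begin{claim}\label{cl:graph}
The map $g$ is an automorphism of the graph $\Z^N$.
\end{claim}

By Claim~\ref{cl:nu} it is enough to show that distinct $m,m'$ are neighbors if and only if some path $\gamma\colon[0,1]\to Y^N$ from $v_m$ to $v_{m'}$ has $\nu(\gamma(s))=N-1$ for $0<s<1$. For neighbors, such a path is obtained by moving one coordinate along an arc of some $S_n$. Conversely, by Theorem~\ref{thm:Y}(iii) any such path lies in $\Gamma^N$, where $\Gamma=S_{-\ell}\cup\dots\cup S_\ell$ for some $\ell$. Here $\Gamma$ is a finite graph whose vertices are its nodes. The components of $\{y\in\Gamma^N:\nu(y)=N-1\}$ are the open edges of the product cell complex $\Gamma^N$. So $v_m$ and $v_{m'}$ are the two ends of an edge, and $m,m'$ are neighbors.

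\begin{claim}\label{cl:trans}
There are $r\geq1$ and $k\in\Z^N$ such that $g^r(m)=m+k$ for all $m\in\Z^N$.
\end{claim}

Every $4$-cycle in $\Z^N$ is a unit square, so for $i\ne j$ we have
\begin{equation}\label{eq:par}
g(m+e_j+e_i)-g(m+e_j)=g(m+e_i)-g(m).
\end{equation}
If two distinct points have exactly one common neighbor, then it is their midpoint. Applied to $g(m)$ and $g(m+2e_i)$, this gives \eqref{eq:par} for $i=j$ as well. Thus $g(m+e_i)-g(m)$ does not depend on $m$, and $g$ is affine. Its linear part permutes the $2N$ neighbors of the origin, so it has a finite order $r$. The claim follows.

\smallskip
Since $N\ge2$, there is a nonzero $w\in\Z^N$ with $w\cdot k=0$. Define
$$
\chi\colon Y^N\to S^1,\qquad \chi(y)=w_1\theta(y_1)+\dots+w_N\theta(y_N).
$$
By Theorem~\ref{thm:Y}(i), $\chi$ is a continuous surjection and $\chi(v_m)=(w\cdot m)\tau \bmod 1$. Therefore
$$
\chi(G^r(v_m))=\chi(v_{m+k})=\chi(v_m)\qquad\text{for all } m\in\Z^N.
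$$
So $\chi$ takes at most $r$ values on the $G$-orbit of $v_0$, and hence on its closure. This orbit is not dense, and $G$ is not minimal.
\end{proof}

\begin{rem}
The three claims also hold for $N=1$, so every homeomorphism $G$ of $Y$ satisfies $G(p_n)=p_{\pm n+k}$ for a fixed sign and a fixed $k\in\Z$. The nodes form an orbit of $T$ and are thus dense in $Y$. Consequently $G=T^k|_Y$ or $G^2=\id$, and $Y$ is an almost Slovak space in the terminology of \cite{BCO}.
\end{rem}

It remains to observe that $Y$ already lies in a torus. We use Moore's theorem in the following form (see \cite[Section 25]{Daverman} or \cite[Section 2.1]{Kwakkel}): \emph{if every class of a closed equivalence relation on the torus is a point or an arc, then the classes are the fibers of a continuous surjection of the torus onto itself that is homotopic to the identity.}

\begin{thm}\label{thm:torus}
The continuum $Y$ in Theorem~\ref{thm:main} can be taken to be a minimal set of a homeomorphism of the $2$-torus homotopic to the identity.
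\end{thm}

\begin{proof}
By Moore's theorem we may take $M'=M$, with $q$ homotopic to the identity. Then $T$ is a homeomorphism of the torus $M$ and $Y$ is a minimal set of $T$. The flow provides a homotopy $\phi_\tau\simeq\id$, so $T\simeq T\circ q=q\circ\phi_\tau\simeq\id$.
\end{proof}

Claim~\ref{cl:nu} depends on $G$ being invertible. Our argument therefore does not recover the stronger result of \cite{DSS} on continuous maps, and it leaves the following open.

\begin{que}
Does $Y^N$ admit a minimal noninvertible map for some $N\geq2$?
\end{que}

\end{document}
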